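\documentclass[12pt]{amsart}
\usepackage{amssymb, amsthm, amsmath, hyperref, microtype}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\Znu}[1]{\Z^{(#1)}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\size}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
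\newtheorem{definition}[theorem]{Definition}
\newtheorem*{example}{Example}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Poincar\'e series for noncongruence groups]{The vanishing of Poincar\'e series for noncongruence groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Poincar\'e asked which of the series that bear his name vanish identically. By coefficient duality, this amounts to asking which forms in a modular grid have a single term in their principal part. For every subgroup of finite index in $\SL_2(\Z)$, every finite multiplier, and every large weight, we prove that at most $O(\log X)$ of the Poincar\'e series of index up to $X$ vanish, apart from those which are, term by term, Poincar\'e series of a congruence group. The proof combines the unbounded denominators theorem with an analysis of small divisors for $p$-adic differential equations.
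\end{abstract}
\maketitle

\section{Introduction and statement of results}

In~\cite{Lehmer}, Lehmer asked whether a coefficient of the cusp form
\[
\Delta(z)=\sum_{m\geq 1}\tau(m)q^m=q-24q^2+252q^3-1472q^4+\cdots
\]
can be zero. Here and below $q^m=\ee^{2\pi\ii mz}$. The same numbers appear, with their signs reversed, in the canonical basis of weakly holomorphic modular forms of weight $-10$ for $\SL_2(\Z)$:
\begin{align*}
f_2(z)&=q^{-2}+24q^{-1}-196560+\cdots,\\
f_3(z)&=q^{-3}-252q^{-1}-16773120+\cdots,\\
f_4(z)&=q^{-4}+1472q^{-1}-398034000+\cdots.
\end{align*}
So $\tau(m)=0$ exactly when some form of weight $-10$ has the shape $q^{-m}+O(1)$.

This is one case of a problem which goes back to Poincar\'e~\cite[p.~249]{Poincare}. Let $\Gamma$ be a subgroup of finite index in $\SL_2(\Z)$ containing $-I$, and let $\nu$ be a multiplier for $\Gamma$ with finite image. We call $k\in\frac12\Z$ \emph{admissible} if $\nu$ is a multiplier of weight $k$. Let $\Znu\nu$ be the set of exponents allowed in the Fourier expansions at $\infty$ of forms for $\Gamma$ and $\nu$, and let $\Gamma_\infty$ be the stabilizer of $\infty$. For admissible $k>2$ and positive $m\in\Znu\nu$, the Poincar\'e series
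\[
P_{k,m}=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}q^m\big|_{k,\nu}\gamma
\]
belongs to the space $S_k(\Gamma,\nu)$ of cusp forms. The problem is to decide when it is zero. By Petersson's inner product formula (see~\cite[Chapter 3]{Iwaniec}),
\begin{equation}\label{EqPetersson}
P_{k,m}=0\iff [q^m]f=0\ \text{ for all } f\in S_k(\Gamma,\nu),
\end{equation}
where $[q^m]f$ denotes the coefficient of $q^m$ in $f$. Griffin, Jenkins, and Molnar~\cite{GJM} constructed canonical bases and proved coefficient duality for all of these groups and multipliers. In their modular grid of weights $2-k$ and $k$, condition~\eqref{EqPetersson} says that one of the basis elements of weight $2-k$ is $q^{-m}+O(1)$; see also~\cite{Rhoades}.

Rankin~\cite{Rankin} proved that $P_{k,m}\neq0$ for $\SL_2(\Z)$ when $k$ is large and $m\leq k^{2-\varepsilon}$. Lehner~\cite{Lehner} treated general Fuchsian groups, and further results for congruence subgroups appear in~\cite{ADE, Kimmel, Mozzochi}. Carmichael and Kimmel~\cite{CK} went beyond $m=k^2$ on average. These works rest on estimates for Kloosterman sums and Bessel functions, which give little information about individual series once the weight is fixed and $m$ tends to infinity. For a congruence group one can then turn to Hecke operators and Galois representations, but these do not determine the coefficients of a noncongruence form. For elliptic rather than parabolic Poincar\'e series, O'Sullivan and Risager~\cite{OR} used congruences to treat all indices in some examples.

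In this paper we fix the weight and let $m$ be arbitrary. Some Poincar\'e series of a noncongruence group may be Poincar\'e series of a congruence group as well, and we first set these aside. The notion of a congruence pair is recalled in Section~\ref{SecMultipliers}.

\begin{definition}\label{DefInherited}
An index $m\in\Znu\nu$ is \emph{inherited} if $(\Gamma,\nu)$ is the restriction of a congruence pair $(\Gamma^+,\nu^+)$ such that $\Gamma^+=\Gamma^+_\infty\Gamma$ and $m\in\Znu{\nu^+}$.
\end{definition}

For an inherited index the map $\Gamma_\infty\backslash\Gamma\to\Gamma^+_\infty\backslash\Gamma^+$ is a bijection, so $P_{k,m}$ agrees term by term with a Poincar\'e series for $\Gamma^+$. Unless $(\Gamma,\nu)$ is itself a congruence pair, at most half of the indices are inherited, and often none are (see Lemma~\ref{LemInherited}). Our main result, proven in Section~\ref{SecVanishing}, is that the remaining series very rarely vanish.

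\begin{theorem}\label{ThmMain}
Let $\Gamma$ and $\nu$ be as above. There are positive constants $k_0$, $c$, and $C$ with the following property. For an admissible weight $k\geq k_0$, let $V_k$ be the set of positive $m\in\Znu\nu$ which are not inherited and for which $P_{k,m}=0$. Then
\[
\#\{m\in V_k : m\leq X\}\leq C\log X\qquad\text{for all } X\geq2,
\]
and every element of $V_k$ is greater than $\ee^{ck}$.
\end{theorem}

\begin{example}
Suppose that $\Gamma$ has at least two cusps and lies in no proper congruence subgroup of $\SL_2(\Z)$. The group of index $9$ with cusp widths $7,1,1$ studied by Atkin and Swinnerton-Dyer~\cite{ASD} is of this kind. Then no index is inherited, and in each large weight only $O(\log X)$ of \emph{all} the Poincar\'e series of index up to $X$ can vanish.
\end{example}

\begin{remark}
For $\SL_2(\Z)$, multiplicativity shows that $P_{k,m}=0$ implies $P_{k,mn}=0$ for all $n$ coprime to $m$. Even a bound of $o(X)$ for that group would therefore give a complete solution of Poincar\'e's problem, which in weight $12$ is Lehmer's question.
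\end{remark}

As in~\cite{GJM}, let $M^{(\infty)}_{2-k}(\Gamma,\overline\nu)$ consist of the weakly holomorphic forms of weight $2-k$ whose only pole is at $\infty$. Theorem~\ref{ThmMain} has a consequence on each side of the modular grid.

\begin{corollary}\label{CorGrid}
Let $k\geq k_0$ be admissible, and consider only positive indices which are not inherited.
\begin{enumerate}
\item For every $X\geq 2$, there are at most $C\log X$ indices $m\leq X$ for which $M^{(\infty)}_{2-k}(\Gamma,\overline\nu)$ contains a form $q^{-m}+O(1)$.
\item There is a form $f\in S_k(\Gamma,\nu)$ such that, for every $X\geq2$, at most $C\log X$ indices $m\leq X$ satisfy $[q^m]f=0$.
\end{enumerate}
\end{corollary}

The proof starts from the unbounded denominators theorem of Calegari, Dimitrov, and Tang~\cite{CDT}, which supplies a prime $p$ at which the relevant $q$-expansions have radius of convergence less than $1$. That theorem, like its quantitative form due to Guo~\cite{Guo}, concerns the sequence of denominators as a whole and does not locate the nonzero coefficients. To do so we use the differential equation satisfied by the cusp forms. On a $p$-adic annulus beyond the radius of convergence, this equation splits into a wild part and a tame part. The wild part can be inverted uniformly in $m$. Inverting the tame part requires division by numbers of the form $m+\lambda$, where $\lambda$ runs through a $p$-adically dense set. We show that the vanishing of $P_{k,m}$ forces $m$ to lie very close to a zero of a determinant built from these small divisors, and we count the zeros by an induction on scales.

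\begin{remark}
Theorem~\ref{ThmMain} is not a complete solution of Poincar\'e's problem. It says nothing about inherited indices, and so nothing about Lehmer's question itself. We do not make $k_0$ explicit, and we do not know whether $V_k$ is finite, or even empty, for large $k$.
\end{remark}

\section{Cusp forms and differential equations}\label{SecForms}

In this section we attach a $p$-adic differential equation to each residue class of indices which are not inherited. Throughout, $\theta=q\frac{d}{dq}$ and $T=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$.

\subsection{Multipliers and inherited indices}\label{SecMultipliers}

A function $\nu$ on $\Gamma$ is a multiplier of weight $k$ if $\nu(\gamma)(cz+d)^k$, for $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$, is a factor of automorphy which equals $1$ at $\gamma=-I$. The admissible weights form one residue class modulo $2$. If $w$ is the width of $\infty$, then
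\[
\Znu\nu=\{m\in\Q:\ee^{2\pi\ii mw}=\nu(T^w)\}
\]
is a coset of $\frac1w\Z$.

Let $\nu_\eta$ be the multiplier of the Dedekind eta function. For admissible $k$, the function $\chi=\nu\nu_\eta^{-2k}$ is a character of $\Gamma$ of finite order with $\chi(-I)=1$. We call $(\Gamma,\nu)$ a \emph{congruence pair} if the kernel of $\chi$ is a congruence subgroup. This does not depend on $k$, since $\eta^4$ is a congruence form. Whether an index is inherited depends only on its class modulo $1$.

\begin{lemma}\label{LemInherited}
Let $\overline\Gamma$ be the smallest congruence subgroup containing $\Gamma$, and suppose that some index is inherited. Then $\overline\Gamma=\overline\Gamma_\infty\Gamma$, and the inherited indices make up a proportion $1/[\overline\Gamma:\Gamma]$ of $\Znu\nu$. If this proportion is $1$, then $(\Gamma,\nu)$ is a congruence pair.
\end{lemma}

\begin{proof}
A pair $(\Gamma^+,\nu^+)$ as in Definition~\ref{DefInherited} may be replaced by its restriction to $\overline\Gamma$. We have $\overline\Gamma=\Gamma\,\Gamma(N)$ whenever $\Gamma(N)\subseteq\overline\Gamma$, so there is only one congruence pair $(\overline\Gamma,\nu^+)$ restricting to $(\Gamma,\nu)$. The inherited indices are therefore the elements of $\Znu{\nu^+}$, and the lemma follows from $[\overline\Gamma_\infty:\Gamma_\infty]=[\overline\Gamma:\Gamma]$.
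\end{proof}

We will use two consequences of the Riemann--Roch theorem. For all sufficiently large admissible $k$, the forms in $S_k(\Gamma,\nu)$ take arbitrary values on a given finite set of inequivalent non-elliptic points, and some form in $S_k(\Gamma,\nu)$ has a nonzero coefficient at a given positive exponent in $\Znu\nu$.

\subsection{A module of cusp forms}\label{SecModule}

For the rest of Section~\ref{SecForms} the weight $k$ runs through one class of admissible weights modulo $12$, so that $\chi$ is fixed. With $E_4$ and $E_6$ the usual Eisenstein series, put
\[
x=\frac1j=\frac{\Delta}{E_4^3}\in q+q^2\Z[[q]]\qquad\text{and}\qquad E=E_4^{1/8}.
\]
The series $E$ lies in $1+q\Z[[q]]$, because $E_4\equiv1\pmod{16}$ and $16^n\binom{1/8}{n}\in\Z$. For $f\in S_k(\Gamma,\nu)$, the quotient $\widetilde f=f/\eta^{2k}$ is a modular function with character $\chi$, and $f/E^{2k}=\widetilde f\,x^{k/12}$.

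The functions $\widetilde f$ form the $\chi$-eigenspace in the Riemann--Roch space of a cuspidal divisor on the modular curve of $\ker\chi$. This curve, its map to the $j$-line, and the action of $\Gamma$ on it are defined over $\Qbar$. Hence $S_k(\Gamma,\nu)$ is spanned by the space $S_k^{\mathrm{alg}}$ of forms with algebraic coefficients, and the increasing union
\[
\calM=\bigcup_k E^{-2k}S_k^{\mathrm{alg}}
\]
is a $\Qbar[x]$-module contained in a finite extension of $\Qbar(x)$. Each $y\in\calM$ is integral over $\Qbar[x]$, since a power of $y$ is a modular function whose poles lie above $x=\infty$. It follows that $\calM$ is free of finite rank $r$. Fix a basis $\mathbf y=(y_1,\dots,y_r)^{t}$, and write
\begin{equation}\label{EqBasis}
y_i=f_i/E^{2k_1}\qquad\text{with } f_i\in S_{k_1}^{\mathrm{alg}}
\end{equation}
for one weight $k_1$.

The derivation $(1-1728x)\,x\frac{d}{dx}=E_6E_4^{-2}\theta$ preserves $\calM$. Indeed,
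\[
\frac{E_6}{E_4^2}\,\theta\Big(\frac{f}{E^{2k}}\Big)=\frac{E_6\big(E_4\,\theta f-\frac k4 f\,\theta E_4\big)}{E^{2(k+12)}},
\]
and the Rankin--Cohen bracket in the numerator is a cusp form of weight $k+6$. Thus there is a matrix $B(x)$ over $\Qbar[x]$ with
\begin{equation}\label{EqSystem}
(1-1728x)\,x\frac{d\mathbf y}{dx}=B(x)\mathbf y,\qquad\text{that is,}\qquad \theta\mathbf y=\frac{E_4^2}{E_6}B(x)\mathbf y.
\end{equation}

Now fix $\alpha\in\Znu\nu$ with $0<\alpha\leq1$. For a series $f$ in fractional powers of $q$, let $f^{[\alpha]}$ be the sum of the terms whose exponents lie in $\alpha+\Z$. Define
\begin{equation}\label{EqAY}
Y=q^{-\alpha}\mathbf y^{[\alpha]}=\sum_{n\geq0}Y_nq^n\qquad\text{and}\qquad A=\frac{E_4^2}{E_6}B(x)-\alpha I.
\end{equation}
Only integral powers of $q$ occur in $A$, so~\eqref{EqSystem} gives $\theta Y=AY$. Moreover $Y_0\neq0$, since otherwise no cusp form of any of our weights would have a term in $q^\alpha$.

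\subsection{Choosing a prime}

A series has \emph{bounded denominators} if its coefficients lie in a number field and a nonzero integer multiple of the series has algebraic integer coefficients. We use the following theorem. The extension from $\Q$ to number fields is given in the same paper, and a pole at $\infty$ is removed by multiplying by a power of $\Delta$.

\begin{theorem}[{\cite[Theorem 1.0.1]{CDT}}]\label{ThmCDT}
A modular function for a subgroup of finite index in $\SL_2(\Z)$, which is holomorphic on the upper half plane and has bounded denominators, is invariant under a congruence subgroup.
\end{theorem}

Let $|\cdot|$ be the absolute value on $\C_p$ with $|p|=1/p$. For a series $V=\sum V_iq^i$ with scalar, vector, or matrix coefficients, put $\norm{V}_\rho=\sup_i|V_i|\rho^i$, using the maximum norm on the coefficients.

\begin{proposition}\label{PropRadius}
If $\alpha$ is not inherited, then there are a prime $p$ and an embedding $\Qbar\to\C_p$ under which $Y$ has radius of convergence less than $1$.
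\end{proposition}

\begin{proof}
Suppose that there is no such embedding. We first show that $Y$ has bounded denominators. By Eisenstein's theorem on algebraic series, its coefficients lie in a number field and are integral outside finitely many primes. The substitution $z\mapsto z+1$ fixes $x$, and $y_i^{[\alpha]}$ is a linear combination of translates of $y_i$. So $y_i^{[\alpha]}$ is integral over $\Qbar[x]$. Under each embedding it converges for $|q|<1$, and its equation of integral dependence bounds $\norm{y_i^{[\alpha]}}_\rho$ independently of $\rho<1$. Letting $\rho\to1$, we see that the coefficients are bounded at every finite place, as required.

Fix a large weight $k$. Since $\mathbf y$ generates $\calM$, the series $f^{[\alpha]}$ has bounded denominators for every $f\in S_k^{\mathrm{alg}}$. Define a function $\phi$ on $\SL_2(\Z)$ by
\[
\phi(\gamma T^b)=\chi(\gamma)\,\ee^{2\pi\ii b(\alpha-k/12)}\qquad(\gamma\in\Gamma,\ b\in\Z),
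\]
and $\phi=0$ outside $\Gamma\langle T\rangle$. This is well defined because $\alpha\in\Znu\nu$. We have
\[
\frac{f^{[\alpha]}(z)}{\eta(z)^{2k}}=\frac1w\sum_{g\in\Gamma\backslash\SL_2(\Z)}\overline{\phi(g)}\,\widetilde f(gz).
\]
By Theorem~\ref{ThmCDT}, there is an $N$ such that these functions are invariant under $\Gamma(N)$ for $f$ in a basis of $S_k^{\mathrm{alg}}$, and hence for all $f\in S_k(\Gamma,\nu)$. So for $\gamma'\in\Gamma(N)$,
\[
\sum_{g\in\Gamma\backslash\SL_2(\Z)}\overline{\big(\phi(g\gamma')-\phi(g)\big)}\,\widetilde f(gz)=0 .
\]
At $z=2\ii$ the points $gz$ are inequivalent under $\Gamma$, so the values $\widetilde f(gz)$ are arbitrary. Therefore $\phi(g\gamma')=\phi(g)$ for all $g$.

In particular $\phi(\gamma\gamma')=\chi(\gamma)$ for $\gamma\in\Gamma$ and $\gamma'\in\Gamma(N)$. Thus $\phi$ restricts to a character of $\Gamma^+=\Gamma\,\Gamma(N)$ which extends $\chi$ and is trivial on $\Gamma(N)$. As $\phi$ does not vanish on $\Gamma^+$, we have $\Gamma^+\subseteq\Gamma\langle T\rangle$, and hence $\Gamma^+=\Gamma\Gamma^+_\infty=\Gamma^+_\infty\Gamma$. Finally, the multiplier $\nu^+=\phi\,\nu_\eta^{2k}$ satisfies $\nu^+(T^b)=\ee^{2\pi\ii b\alpha}$ whenever $T^b\in\Gamma^+$. So $\alpha$ is inherited, contrary to our hypothesis.
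\end{proof}

The next definition collects all that we will need to know about $A$ and $Y$.

\begin{definition}\label{DefDivergent}
A \emph{divergent system} consists of an $r\times r$ matrix $A$ over $\C_p[[q]]$ with bounded coefficients and a vector $Y=\sum Y_nq^n\in\C_p[[q]]^r$, subject to the following conditions.
\begin{enumerate}
\item We have $\theta Y=AY$ and $Y_0\neq0$.
\item There is an open annulus $\calA=\{a<|q|<b\}$, where $b<1$ and $a$ exceeds the radius of convergence of $Y$, and there is a finite \'etale Galois cover $\calB\to\calA$ by an open annulus, such that $\theta\Phi=A\Phi$ for some invertible matrix $\Phi$ of analytic functions on $\calB$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{PropDivergent}
If $\alpha$ is not inherited, then under the embedding of Proposition~\ref{PropRadius} the pair~\eqref{EqAY} is a divergent system.
\end{proposition}

\begin{proof}
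Only condition (2) remains to be checked. The map $q\mapsto x$ is an automorphism of the open unit disc which preserves absolute values. Choose $b_0<1$ larger than the radius of convergence $\rho_0$ of $Y$, and let $N$ be a denominator for $\alpha$. Let $\widetilde q\in\Z[x]$ be a truncation of the series $q\in x+x^2\Z[[x]]$, long enough that $q/\widetilde q$ has an $N$th root on $|x|\leq b_0$.

Let $\varphi:\mathcal C\to\mathbb P^1$ be a Galois cover of the $x$-line over $\C_p$ whose function field contains $y_1,\dots,y_r$ and $\widetilde q^{\,1/N}$. The $y_i$ have coefficients in $\Qbar$, so they remain linearly independent over $\C_p(x)$. Hence some $r$ Galois conjugates of $\mathbf y$ form a matrix $\Phi_0$ with nonzero determinant. Each of its columns satisfies~\eqref{EqSystem}.

By the simultaneous semistable reduction theorem, in the form stated first in the introduction of~\cite{ABBR}, there is a skeleton of $\mathbb P^1$ joining $0$ to $\infty$ whose preimage is a skeleton of $\mathcal C$. Avoiding the finitely many vertices, we find $\rho_0<a<b<b_0$ in $p^{\Q}$ such that the preimage of $\calA=\{a<|x|<b\}$ is a disjoint union of open annuli. We may also arrange that this preimage contains no ramification point, no pole of $\Phi_0$, and no zero of $\det\Phi_0$. Let $\calB$ be one of its components. It is Galois over $\calA$, it carries an $N$th root of $q$, and $\Phi=q^{-\alpha}\Phi_0$ is the required matrix.
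\end{proof}

\section{Differential equations on annuli}\label{SecAnnuli}

Throughout this section $(A,Y)$ is a divergent system and $\nabla=\theta-A$. By a \emph{radius} we mean an element of $p^\Q$ between $a$ and $b$. For a radius $\rho$, let $\calE_\rho$ be the Banach space of vectors of $r$ Laurent series in $q$ which converge on the circle $|q|=\rho$, with norm $\norm{\cdot}_\rho$. Implied constants may depend on the system and on the chosen radii.

\subsection{The tame and wild parts}

The following splitting is in the tradition of the decomposition and index theorems of Robba and of Christol and Mebkhout (see~\cite{Kedlaya}). Since our monodromy is finite, we can give a direct proof.

\begin{proposition}\label{PropSplit}
There are an integer $h\geq0$, rational numbers $\beta_1,\dots,\beta_h\in[0,1)$ with denominators prime to $p$, and column vectors $v_t$ and row vectors $v_t^*$ of analytic functions on $\calA$, for $1\leq t\leq h$, such that the following hold for every radius $\rho$.
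\begin{enumerate}
\item We have $v_t^*v_{t'}=\delta_{tt'}$ and $\nabla v_t=\beta_tv_t$, and $v_t^*\nabla V=(\theta+\beta_t)(v_t^*V)$ for $V\in\calE_\rho$. Hence $\pi=I-\sum_tv_tv_t^*$ is a projection which commutes with $\nabla$.
\item For every $n\in\Z$, the operator $\nabla+n$ is invertible on $\calW_\rho=\pi\calE_\rho$, and the norm of its inverse is bounded independently of $n$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $G$ be the Galois group of $\calB\to\calA$, and let $u$ be a coordinate on $\calB$. Every unit on $\calB$ has the form $cu^d(1+\epsilon)$, where $\epsilon$ has norm less than $1$ on each circle. For the unit $q$ we have $d=\pm\#G$. So the circle $|q|=\rho$ pulls back to a circle in $\calB$, and each $\sigma\in G$ satisfies $\sigma u=c_\sigma u(1+\epsilon_\sigma)$ with $|c_\sigma|=1$. Reducing $c_\sigma$ gives a homomorphism $G\to\overline{\mathbb F}_p^\times$. Let $G_1$ be its kernel. Then $G/G_1$ is cyclic of order $e$ prime to $p$.

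Since $e$ divides $d$, there is a function $q^{1/e}$ on $\calB$. The character $\psi(\sigma)=\sigma q^{1/e}/q^{1/e}$ is trivial on $G_1$, because its values there are $e$th roots of unity which reduce to $1$. It has order $e$, because $q^{l/e}$ is not a function on $\calA$ for $0<l<e$. So every character of $G/G_1$ is a power of $\psi$.

We have $\sigma\Phi=\Phi M(\sigma)$ for a representation $M:G\to\mathrm{GL}_r(\C_p)$. After a constant change of basis,
\[
M=\psi^{-l_1}\oplus\dots\oplus\psi^{-l_h}\oplus M',
\]
where $0\leq l_t<e$ and $M'$ has no nonzero vector fixed by $G_1$. Put $\beta_t=l_t/e$. Let $v_t$ be $q^{\beta_t}$ times the $t$th column of $\Phi$, and let $v_t^*$ be $q^{-\beta_t}$ times the $t$th row of $\Phi^{-1}$. These vectors are fixed by $G$, so they are defined on $\calA$. Part (1) follows from the identity $\nabla(\Phi\mathbf g)=\Phi\,\theta\mathbf g$.

For part (2), consider the analytic functions on the circle of $\calB$ above $|q|=\rho$, with the supremum norm. Let $\Tr=\sum_{\sigma\in G_1}\sigma$. We claim that $\theta$ has a bounded inverse on the kernel of $\Tr$.

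Choose $s$ so large that $\norm{(\sigma u/u)^{p^s}-1}<|\#G_1|$ for all $\sigma\in G_1$. Given a nonzero $g=\sum g_iu^i$ with $\Tr g=0$, write $g=g'+g''$, where $g'$ is the sum of the terms with $p^s\mid i$. Then $\norm{g'-\sigma g'}<|\#G_1|\,\norm g$ for $\sigma\in G_1$. Since $\#G_1\cdot g=\sum_{\sigma\in G_1}(g-\sigma g)$, we obtain
\[
|\#G_1|\,\norm g\leq\norm{g''}\leq p^s\Big\lVert u\frac{dg}{du}\Big\rVert\ll\norm{\theta g}.
\]
The last step holds because the cover is \'etale, so that $\theta$ is a unit times $u\frac{d}{du}$. Thus $\theta$ is bounded below on the kernel of $\Tr$, and its image is closed. To see that the image is dense, note that $G_1$ preserves residues of differentials on the circle. If $\Tr g=0$, then $g\,dq/q$ has residue zero, so $g$ is a limit of functions $\theta g_\ell$. We may replace $g_\ell$ by $g_\ell-\Tr g_\ell/\#G_1$ without changing the limit. This proves the claim.

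A vector $\Phi\mathbf g$ lies in $\calE_\rho$ if and only if $M(\sigma)\,\sigma\mathbf g=\mathbf g$ for all $\sigma\in G$. In that case $\Tr\mathbf g/\#G_1$ is the projection of $\mathbf g$ to its first $h$ coordinates, so $\Phi\mathbf g\in\calW_\rho$ if and only if $\Tr\mathbf g=0$. Given such a $\mathbf g$, let $\mathbf g_1$ be the unique vector with $\Tr\mathbf g_1=0$ and $\theta\mathbf g_1=\mathbf g$. Since $G_1$ is normal in $G$, uniqueness gives $M(\sigma)\,\sigma\mathbf g_1=\mathbf g_1$. So $\Phi\mathbf g_1\in\calW_\rho$, and $\nabla$ has a bounded inverse on $\calW_\rho$. Finally, $\nabla+n=q^{-n}\nabla q^n$, and multiplication by $q^n$ preserves $\calW_\rho$ and multiplies every norm by $\rho^n$.
\end{proof}

We now introduce coordinates on the tame part. Let $\calI=\{1,\dots,h\}\times\Z$. For $\iota=(t,i)\in\calI$, put
\[
\lambda_\iota=i+\beta_t\qquad\text{and}\qquad\size\iota=\max(i,-i).
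\]
Fix radii $\rho_-<\rho<\rho_+$ and an element $\varpi\in\C_p$ with $|\varpi|=\rho$, and set
\[
\kappa=\max(\rho_-/\rho,\ \rho/\rho_+)<1,\qquad b_\iota=(q/\varpi)^iv_t,\qquad \ell_\iota(V)=\varpi^i\,[q^i](v_t^*V).
\]
Then $\norm{b_\iota}_\rho\ll1$, and Proposition~\ref{PropSplit} gives
\begin{equation}\label{EqCoordinates}
V=\pi V+\sum_{\iota}\ell_\iota(V)\,b_\iota\qquad\text{and}\qquad\ell_\iota(\nabla V)=\lambda_\iota\ell_\iota(V)
\end{equation}
for $V\in\calE_\rho$. If $V$ converges for $\rho_-\leq|q|\leq\rho_+$, then
\begin{equation}\label{EqDecay}
|\ell_\iota(V)|\ll\kappa^{\size\iota}\max\big(\norm V_{\rho_-},\norm V_{\rho_+}\big).
\end{equation}

\subsection{Growth of the coefficients}

Let $\calX$ be the Banach space of series $V=\sum_{i\leq0}V_iq^i$ with $V_i\in\C_p^r$ tending to $0$, under the norm $\norm\cdot_1$. For $V\in\calX$, let $HV$ be the part of $-AV$ with positive exponents. As the coefficients of $A$ are bounded, $HV$ is a power series with coefficients $O(\norm V_1)$. By~\eqref{EqDecay},
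\begin{equation}\label{EqH}
\norm{HV}_\rho\ll\norm V_1\qquad\text{and}\qquad|\ell_\iota(HV)|\ll\kappa^{\size\iota}\norm V_1 .
\end{equation}

For $n\geq0$, let $Y_{\leq n}$ be the truncation of $Y$ after the term $q^n$, and put
\[
Z_n=q^{-n}Y_{\leq n}=Y_n+Y_{n-1}q^{-1}+\dots+Y_0q^{-n}.
\]
This is a nonzero element of $\calX$. Since $\nabla Y=0$, the series $\nabla Y_{\leq n}$ is the part of $-AY_{\leq n}$ with exponents greater than $n$. In other words, $(\nabla+n)Z_n=HZ_n$. We deduce that
\begin{equation}\label{EqZ}
(\nabla+n)\pi Z_n=\pi HZ_n\qquad\text{and}\qquad(n+\lambda_\iota)\,\ell_\iota(Z_n)=\ell_\iota(HZ_n).
\end{equation}
The next lemma implies that the largest of $Y_0,\dots,Y_n$ is always among the last $O(\log n)$ of them.

\begin{lemma}\label{LemGrowth}
For every radius $\rho$, we have $\norm{Z_n}_\rho\ll(n+1)\norm{Z_n}_1$.
\end{lemma}

\begin{proof}
We may assume that $n$ is large. We bound each term in the expansion~\eqref{EqCoordinates} of $Z_n$. By Proposition~\ref{PropSplit}, \eqref{EqH}, and~\eqref{EqZ}, we have $\norm{\pi Z_n}_\rho\ll\norm{Z_n}_1$.

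The rational number $n+\lambda_\iota$ has bounded denominator. If it is nonzero, then $|n+\lambda_\iota|^{-1}\ll n+\size\iota+1$, and so
\[
|\ell_\iota(Z_n)|\ll(n+\size\iota+1)\,\kappa^{\size\iota}\norm{Z_n}_1\ll(n+1)\norm{Z_n}_1 .
\]
If $n+\lambda_\iota=0$, then $\iota=(t,-n)$ for some $t$, and
\[
|\ell_\iota(Z_n)|=\rho^{-n}\big|[q^0](v_t^*Y_{\leq n})\big|\ll\rho^{-n}\norm{Y_{\leq n}}_{\rho_-}=\frac{\norm{Y_{\leq n}}_{\rho_-}}{\norm{Y_{\leq n}}_\rho}\,\norm{Z_n}_\rho .
\]
The quotient on the right tends to $0$. Indeed, $\norm{Y_{\leq n}}_\rho\to\infty$ because $\rho$ exceeds the radius of convergence of $Y$, while for each fixed $N$,
\[
\norm{Y_{\leq n}}_{\rho_-}\leq\max\big(\norm{Y_{\leq N}}_{\rho_-},\ (\rho_-/\rho)^N\norm{Y_{\leq n}}_\rho\big).
\]
For large $n$ the terms with $n+\lambda_\iota=0$ therefore have norm less than $\norm{Z_n}_\rho$, and the lemma follows from the ultrametric inequality.
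\end{proof}

\section{Small divisors}\label{SecDivisors}

This section contains the counting argument, which does not involve modular forms. We expand determinants in principal minors, as in the Fredholm theory of~\cite{Serre}, and proceed by an induction on scales of the kind familiar from small divisor problems in analysis~\cite{FS}.

For a closed disc $\calU\subset\C_p$, let $|\cdot|_\calU$ be the Gauss norm on analytic functions on $\calU$, extended multiplicatively to their quotients. Zeros are counted with multiplicity. We use three standard consequences of the Weierstrass preparation theorem. Let $f$ be analytic on a disc $\calU$ of radius $R$, with zeros $\zeta_1,\dots,\zeta_\mu$.
\begin{itemize}
\item For $s\in\calU$, we have $|f(s)|=|f|_\calU\prod_i|s-\zeta_i|/R$.
\item If $\calU'\subseteq\calU$ has radius $R'$, then $|f|_{\calU'}\geq(R'/R)^\mu|f|_\calU$.
\item If $|g-f|_\calU<|f|_\calU$, then $g$ also has $\mu$ zeros in $\calU$ (Rouch\'e's theorem).
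\end{itemize}

\begin{proposition}\label{PropCount}
Let $\calI$, $\lambda_\iota$, and $\kappa$ be as above, with $h\geq1$, and let $C_1\geq1$. There are arbitrarily small $\delta\in p^{\Z}$ with the following property. Let $\calD$ be a closed disc of radius $\delta$ about an integer, and let $\Xi_{\iota\iota'}$, for $\iota,\iota'\in\calI$, be analytic functions on $\calD$ with
\[
|\Xi_{\iota\iota'}|_\calD<\delta\kappa^{\size\iota}.
\]
Call a positive integer $n\in\calD$ \emph{special} if there are $\xi_\iota\in\C_p$ with $\sup_\iota|\xi_\iota|=1$ such that
\begin{equation}\label{EqEigen}
|\xi_\iota|\leq C_1n\kappa^{\size\iota}\qquad\text{and}\qquad(n+\lambda_\iota)\xi_\iota=\sum_{\iota'}\Xi_{\iota\iota'}(n)\,\xi_{\iota'}
\end{equation}
for all $\iota$. Then for $X\geq2$ there are $O(\log X)$ special integers up to $X$, with an implied constant independent of the functions $\Xi_{\iota\iota'}$.
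\end{proposition}

\begin{proof}
For $L\geq2$, put
\[
\Pi(L)=\prod_{\iota\in\calI}\max\big(1,L^3\kappa^{\size\iota}\big)=\exp\big(O(\log^2L)\big).
\]
Take $\delta=L_0^{-3}$, where $L_0$ is any power of $p$ so large that
\begin{equation}\label{EqLzero}
L^3\,\Pi(L)\leq\kappa^{-L/2}\quad\text{and}\quad p^{3h(2L\delta+1)}\leq\kappa^{-L/4}\qquad\text{for all }L\geq L_0 .
\end{equation}
From now on $L\geq L_0$ denotes a power of $p$. An \emph{$L$-disc} is a closed disc of radius $L^{-3}$ about an integer in $\calD$. For an integer $J\geq1$, define
\begin{gather*}
D_J(s)=\det\big((s+\lambda_\iota)\delta_{\iota\iota'}-\Xi_{\iota\iota'}(s)\big)_{\size\iota,\size{\iota'}\leq J},\\
Q_J(s)=\prod_{\size\iota\leq J}(s+\lambda_\iota),\qquad F_J=\frac{D_J}{Q_J},
\end{gather*}
where $\delta_{\iota\iota'}$ is the Kronecker symbol. For each $t$, the integers $i$ such that $-i-\beta_t$ lies in a given $L$-disc form one residue class modulo $L^3$. So $Q_J$ has at most $h(2JL^{-3}+1)$ zeros in an $L$-disc, and at most $h$ zeros if $2J<L^3$.

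\smallskip
\emph{Step 1: comparison of the determinants.} The function $F_J$ is a signed sum of the principal minors of the matrix $\big(\Xi_{\iota\iota'}/(s+\lambda_\iota)\big)$ with indices of size at most $J$. On $\calD$ all entries of this matrix have norm less than $1$, so $|F_J-1|_\calD<1$. By Rouch\'e's theorem,
\begin{equation}\label{EqTotal}
D_J\text{ has at most }h(2J\delta+1)\text{ zeros in }\calD .
\end{equation}
On an $L$-disc $\calU$, the entries in row $\iota$ have norm less than $L^3\kappa^{\size\iota}$. If $J\geq L$, then each minor in $F_J-F_L$ includes a row with $\size\iota>L$. Hence
\begin{equation}\label{EqCompare}
|F_J-F_L|_\calU<L^3\kappa^L\,\Pi(L)\leq\kappa^{L/2}.
\end{equation}

\smallskip
\emph{Step 2: a lower bound.} We claim that for every $L$-disc $\calU$ and all $J\geq L$,
\begin{equation}\label{EqLower}
|F_J|_\calU\geq\kappa^{L/2}.
\end{equation}
By~\eqref{EqCompare} it suffices to treat $J=L$. If $L=L_0$, then $\calU=\calD$ and $|F_L|_\calU=1$. Otherwise let $\calU'$ be the $(L/p)$-disc containing $\calU$. By induction, $|F_L|_{\calU'}\geq\kappa^{L/2p}\geq\kappa^{L/4}$. By~\eqref{EqTotal} and~\eqref{EqLzero},
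\[
|D_L|_\calU\geq p^{-3h(2L\delta+1)}|D_L|_{\calU'}\geq\kappa^{L/4}|D_L|_{\calU'} .
\]
Since $|Q_L|_\calU\leq|Q_L|_{\calU'}$, the claim follows.

Together,~\eqref{EqCompare} and~\eqref{EqLower} show that $D_JQ_L$ and $D_LQ_J$ have the same number of zeros in $\calU$. Let $\mu(\calU)$ be the number of zeros of $D_L$ in $\calU$. We conclude that
\begin{equation}\label{EqLocal}
D_J\text{ has at most }\mu(\calU)+h\text{ zeros in }\calU\qquad\text{if }L\leq J<L^3/2 .
\end{equation}

\smallskip
\emph{Step 3: the value at a special integer.} Let $n\leq X$ be special, and let $\calU$ be the $L$-disc containing $n$. Suppose that $J\geq L$ and $C_1X\kappa^J<1$. Then $|\xi_{\iota_0}|=1$ for some $\iota_0$ with $\size{\iota_0}\leq J$. Apply the matrix defining $D_J(n)$ to the vector $(\xi_\iota)_{\size\iota\leq J}$. By~\eqref{EqEigen}, entry $\iota$ of the resulting vector has absolute value at most $C_1X\kappa^J\kappa^{\size\iota}$. Putting this vector in place of column $\iota_0$ multiplies the determinant by $\xi_{\iota_0}$, so
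\[
|D_J(n)|\leq C_1X\kappa^J\prod_{\size\iota\leq J}\max\big(|n+\lambda_\iota|,\kappa^{\size\iota}\big)\leq C_1X\kappa^J\,\Pi(L)\,|Q_J|_\calU .
\]
By~\eqref{EqLzero} and~\eqref{EqLower}, this gives
\begin{equation}\label{EqSmall}
|D_J(n)|\leq C_1X\kappa^{J-L}\,|D_J|_\calU .
\end{equation}

\smallskip
\emph{Step 4: the count.} We may assume that $X$ is large. Let $L$ be the least power of $p$ with $L\geq\log X$, and fix an integer $C_2$ with $(C_2-1)\log(1/\kappa)\geq2$. For an $L$-disc $\calU$ with $\mu=\mu(\calU)$, put
\[
J=C_2(\mu+h+1)L .
\]
By~\eqref{EqTotal} we have $\mu=O(L)$, so $J=O(L^2)$ and~\eqref{EqLocal} applies. Our choice of $J$ also gives $C_1X\kappa^{J-L}<X^{-(\mu+h)}$. By~\eqref{EqSmall}, every special $n\leq X$ in $\calU$ lies at distance less than $1/X$ from a zero of $D_J$ in $\calU$. Distinct positive integers up to $X$ are at distance greater than $1/X$ from each other, so they give distinct zeros.

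All the discs with $\mu(\calU)=0$ have the same value $J=C_2(h+1)L$. By~\eqref{EqTotal}, they contain $O(L)$ special integers up to $X$ in total. A disc with $\mu(\calU)\geq1$ contains at most $\mu(\calU)+h\leq(h+1)\mu(\calU)$ of them, and $\sum_\calU\mu(\calU)=O(L)$ by~\eqref{EqTotal} again. Since $L<p\log X$, the proof is complete.
\end{proof}

\section{Vanishing Poincar\'e series}\label{SecVanishing}

We first prove a statement about arbitrary divergent systems, and then return to cusp forms.

\subsection{Linear conditions on the coefficients}

\begin{theorem}\label{ThmPadic}
Let $(A,Y)$ be a divergent system. There are positive constants $K_0$, $c$, and $C$ with the following property. Let $K\geq K_0$ be an integer, and let
\[
g_j=q^j+\sum_{l\geq K}g_{j,l}\,q^l\qquad(0\leq j<K)
\]
be power series with all $|g_{j,l}|\leq1$. Let $V$ be the set of $n\geq0$ such that $[q^n](g_jY)=0$ for all $j$. Then $V$ has at most $C\log X$ elements up to $X$ for each $X\geq2$, and every element of $V$ is greater than $\ee^{cK}$.
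\end{theorem}

\begin{proof}
We use the notation of Section~\ref{SecAnnuli}. The implied constants below do not depend on $K$ or on the $g_j$. Define $\Theta:\calE_\rho\to\calX$ by
\[
\Theta\Big(\sum_{i\in\Z}W_iq^i\Big)=\sum_{l\geq K}W_{-l}\Big(q^{-l}-\sum_{0\leq j<K}g_{j,l}\,q^{-j}\Big).
\]
Since $|W_{-l}|\leq\rho^l\norm W_\rho$, this operator has norm at most $\rho^K$. Let $n\in V$. The conditions defining $V$ read $Y_{n-j}=-\sum_{l\geq K}g_{j,l}Y_{n-l}$ for $0\leq j<K$, where $Y_i=0$ for $i<0$. They say precisely that
\begin{equation}\label{EqFixed}
Z_n=\Theta Z_n .
\end{equation}
By Lemma~\ref{LemGrowth},
\[
\norm{Z_n}_1\leq\rho^K\norm{Z_n}_\rho\ll(n+1)\rho^K\norm{Z_n}_1 .
\]
Thus $n+1\gg\rho^{-K}$, which proves the second assertion.

For the first assertion, let $R(n)=(\nabla+n)^{-1}\pi$, with the inverse taken on $\calW_\rho$. By Proposition~\ref{PropSplit}, there is a constant $C_0$ with $\norm{R(n)}\leq C_0$ for all $n\in\Z$. Let $\calD$ be a closed disc of radius $\delta<1/C_0$ about an integer $n_0$. The series
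\[
R(s)=\sum_{l\geq0}(n_0-s)^lR(n_0)^{l+1}
\]
converges on $\calD$, has Gauss norm at most $C_0$, and agrees with $R(n)$ at the integers $n\in\calD$. When $K$ is large, the operator $\Theta R(s)H$ on $\calX$ has Gauss norm less than $1$. So
\[
\Psi(s)=\big(1-\Theta R(s)H\big)^{-1}\Theta
\]
is an analytic family of operators $\calE_\rho\to\calX$ on $\calD$, of Gauss norm at most $\rho^K$. Put
\[
\Xi_{\iota\iota'}(s)=\ell_\iota\big(H\Psi(s)b_{\iota'}\big).
\]
By~\eqref{EqH},
\begin{equation}\label{EqXi}
|\Xi_{\iota\iota'}|_\calD\ll\rho^K\kappa^{\size\iota}.
\end{equation}

Now let $n\in V\cap\calD$, and set $\xi_\iota=\ell_\iota(Z_n)$. By~\eqref{EqCoordinates} and~\eqref{EqZ}, we have $Z_n=R(n)HZ_n+\sum_\iota\xi_\iota b_\iota$. Applying $\Theta$ and using~\eqref{EqFixed}, we find that
\begin{equation}\label{EqReduced}
Z_n=\sum_\iota\xi_\iota\,\Psi(n)b_\iota .
\end{equation}
If $h=0$ this is impossible, so $V$ is empty. Assume that $h\geq1$. For large $K$, equation~\eqref{EqReduced} gives $0<\norm{Z_n}_1\leq\sup_\iota|\xi_\iota|$. Combining~\eqref{EqDecay} with Lemma~\ref{LemGrowth} at the radii $\rho_-$ and $\rho_+$, we obtain
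\[
|\xi_\iota|\leq C_1n\kappa^{\size\iota}\sup_{\iota'}|\xi_{\iota'}|
\]
for a constant $C_1\geq1$ independent of $K$ and $\delta$. Finally, substituting~\eqref{EqReduced} into the right side of the second equation in~\eqref{EqZ} gives
\[
(n+\lambda_\iota)\xi_\iota=\sum_{\iota'}\Xi_{\iota\iota'}(n)\,\xi_{\iota'} .
\]

Choose $\delta<1/C_0$ as in Proposition~\ref{PropCount} for this value of $C_1$. Then choose $K_0$ so large that, for $K\geq K_0$, the preceding estimates hold and~\eqref{EqXi} implies $|\Xi_{\iota\iota'}|_\calD<\delta\kappa^{\size\iota}$. After rescaling $(\xi_\iota)$, we see that every $n\in V\cap\calD$ is special. The integers are covered by $1/\delta$ discs $\calD$, so Proposition~\ref{PropCount} completes the proof.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{ThmMain}]
There are finitely many classes of admissible weights modulo $12$, and finitely many classes of indices modulo $1$. We may therefore fix one class of weights and consider only the indices $m=n+\alpha$, where $n\geq0$ is an integer and $\alpha\in(0,1]$ is not inherited. By Proposition~\ref{PropDivergent}, the pair $(A,Y)$ of~\eqref{EqAY} is a divergent system for some prime $p$.

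With $k_1$ as in~\eqref{EqBasis}, write $k=k_1+12K$. For $0\leq j<K$ and $1\leq i\leq r$, we have
\[
E^{2k}x^jy_i=f_i\,\Delta^jE_4^{3(K-j)}\in S_k(\Gamma,\nu).
\]
The series $E^{2k}x^j$ lies in $q^j+q^{j+1}\Z[[q]]$. Row-reducing these $K$ series over $\Z$, we obtain series $g_j\in q^j+q^K\Z[[q]]$ such that every $g_jy_i$ belongs to $S_k(\Gamma,\nu)$. If $P_{k,m}=0$, then~\eqref{EqPetersson} gives
\[
[q^n](g_jY)=[q^m](g_j\mathbf y)=0\qquad(0\leq j<K).
\]
The system $(A,Y)$ does not depend on $K$, so both assertions follow from Theorem~\ref{ThmPadic}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{CorGrid}]
Suppose that $g=q^{-m}+O(1)$ belongs to $M^{(\infty)}_{2-k}(\Gamma,\overline\nu)$, and let $f\in S_k(\Gamma,\nu)$. The differential $fg\,dz$ on the modular curve of $\Gamma$ can have a pole only at $\infty$, where its residue is a nonzero multiple of $[q^m]f$. By the residue theorem, which is the modular pairing of~\cite[Section 3]{GJM}, this coefficient is zero. So $P_{k,m}=0$, and part (1) follows from Theorem~\ref{ThmMain}.

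For each $m$ with $P_{k,m}\neq0$, the condition $[q^m]f=0$ defines a proper subspace of $S_k(\Gamma,\nu)$. A finite-dimensional complex vector space is not a countable union of proper subspaces. Any $f$ outside all of them satisfies part (2).
\end{proof}

\end{document}
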